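\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vu}{\mathbf{u}}
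\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[McKay-Thompson series in arbitrary genus]
{McKay-Thompson series, twisted traces and integral $q$-expansions in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graded traces of the monster on the moonshine module generate function fields of genus zero.
In this article we determine, with no restriction on the genus, which modular functions come from
automorphisms of holomorphic vertex operator algebras. A function with rational $q$-expansion is a
quotient of two McKay-Thompson series if and only if it is modular for some $\Gamma_0(N)$, has
integer coefficients and lead coefficient one, and has no zero or pole on the imaginary axis.
A similar criterion holds without the rationality assumption. A function is itself a twisted trace
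function if and only if it is a holomorphic congruence modular function whose coefficients at every
cusp are cyclotomic integers. As a corollary, the function field of every moonshine group
$\Gamma_0(N)^+$ is generated by two twisted trace functions, and the integral generators computed by
Jorgenson, Smajlovi\'c and Then are such functions. The proofs construct even unimodular lattices
whose theta series carry out addition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Klein's $j$-invariant and monstrous moonshine}

Let $z$ lie in the upper half plane $\h$ and put $q=e^{2\pi iz}$. The expansion
$$
j(z)=q^{-1}+744+196884q+\cdots
$$
has integer coefficients, and its lead coefficient is one. Representation theory explains both
facts: $j-744$ is the graded dimension of the moonshine module $V^\natural$ of \cite{FLM}, and the
lead term counts the vacuum.

The moonshine module is one of infinitely many holomorphic vertex operator algebras. Let $V$ be any
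of them. We always assume that its central charge $c_V$ is divisible by $24$. An automorphism $g$
of finite order has the \emph{McKay-Thompson series}
$$
T_g(z)=\tr_V\, g\,q^{L_0-c_V/24}.
$$
If $h$ is a second automorphism of finite order which commutes with $g$, then $h$ lifts to an
operator $\tilde h$ of finite order on the irreducible $g$-twisted module $V(g)$. The lift is
unique up to a root of unity. For any such lift we call
$$
Z(g,h;z)=\tr_{V(g)}\,\tilde h\,q^{L_0-c_V/24}
$$
a \emph{twisted trace function}. For $V=V^\natural$, Borcherds \cite{Bo} proved the conjecture of
Conway and Norton \cite{CN} that each $T_g$ is a Hauptmodul. Carnahan \cite{Ca} proved Norton's
conjecture that each $Z(g,h;z)$ is a Hauptmodul or a constant.

\subsection{Higher genus moonshine}

Gannon \cite{Ga} discusses the possibility of a moonshine in positive genus, and points out that one
does not know which functions it should involve. Jorgenson, Smajlovi\'c and Then \cite{JST} proposed
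candidates. For square-free $N$, let $\Gamma_0(N)^+$ be the extension of $\Gamma_0(N)$ by all its
Atkin-Lehner involutions. Whenever this group has genus one, two or three, they computed two
generators of its function field, such as
\begin{equation}\label{37}
q^{-2}+2q^{-1}+9q+18q^2+\cdots\quad\text{and}\quad q^{-3}+3q^{-1}+19q+38q^2+\cdots
\end{equation}
for $N=37$. In every case the generators can be taken with integer coefficients and lead
coefficient one, and they suggested that a higher genus moonshine lies behind this.

One is thus led to an inverse problem: \emph{which modular functions come from automorphisms of
holomorphic vertex operator algebras?} We show that integrality and positivity are the only
obstructions, in the following two senses.

\subsection{The main results}

If $f$ is a modular function for $\Gamma_1(N)$ and $\sigma$ is an automorphism of $\C$, let
$f^\sigma$ be the modular function obtained by applying $\sigma$ to the $q$-expansion of $f$.

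\begin{theorem}\label{A}
A meromorphic function $f$ on $\h$ is a quotient of two McKay-Thompson series of holomorphic vertex
operator algebras if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] $f$ is a modular function for some $\Gamma_1(N)$, and the expansion of $f(-1/z)$ has
rational coefficients.
\item[(ii)] The coefficients of the $q$-expansion of $f$ are algebraic integers, and the lead
coefficient is one.
\item[(iii)] No conjugate $f^\sigma$ has a zero or a pole on the positive imaginary axis.
\end{enumerate}
Both vertex operator algebras can be taken to be those of even unimodular lattices.
\end{theorem}

When $f$ has a rational $q$-expansion, the conditions say that $f$ is modular for some
$\Gamma_0(N)$, lies in $q^k(1+q\Z[[q]])$ for some $k\in\Z$, and satisfies $0<f(it)<\infty$ for all
$t>0$.

For twisted traces no quotient is needed.

\begin{theorem}\label{B}
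A function $f$ on $\h$ is a twisted trace function of a holomorphic vertex operator algebra if and
only if $f$ is a modular function for a congruence subgroup, $f$ is holomorphic on $\h$, and the
coefficients of $f(\gamma z)$ are cyclotomic integers for every $\gamma\in\SL(2,\Z)$. Every such
function can be written as
$$
f(z)=\frac{\zeta}{\eta(z)^{\rk\Lambda}}\sum_{x\in\Lambda+\va}e^{2\pi i(\vb,x)}q^{(x,x)/2},
$$
where $\Lambda$ is an even unimodular lattice of rank divisible by $24$, the vectors $\va,\vb$ lie
in $\Q\Lambda$, and $\zeta$ is a root of unity.
\end{theorem}

In particular, a sum of twisted trace functions is again a twisted trace function. For moonshine
groups, the two theorems identify the meaning of the properties observed in \cite{JST}.

\begin{corollary}\label{C}
Let $N$ be square-free. Let $f$ be a non-constant modular function for $\Gamma_0(N)^+$ which is
holomorphic on $\h$ and has rational coefficients.
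\begin{enumerate}
\item[(a)] $f$ has integer coefficients if and only if $f$ is a twisted trace function.
\item[(b)] $f$ has integer coefficients and lead coefficient one if and only if $f+M$ is a quotient
of two McKay-Thompson series for all large integers $M$.
\end{enumerate}
In every genus, the function field of $\Gamma_0(N)^+$ has two generators which are both twisted
trace functions and quotients of McKay-Thompson series.
\end{corollary}

\subsection{Additional aspects of the main theorems}

The necessity of the conditions follows quickly from orbifold theory, chiefly from the work of Dong,
Li and Mason \cite{DLM}, Dong and Ren \cite{DR}, and van Ekeren, M\"oller and Scheithauer
\cite{EMS}. The new content is their sufficiency.

The closest existence results known to us concern graded modules without a vertex algebra structure.
DeHority, Gonzalez, Vafa and Van Peski \cite{DGVV} construct such modules, with modular traces, for
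every finite group. Levels of positive genus occur in the O'Nan moonshine of Duncan, Mertens and Ono
\cite{DMO}. In our results the function is prescribed and the vertex operator algebra is
constructed. Theorem~\ref{B} may also be compared with the classical basis problem, which asks for
linear combinations of theta series. Here a single theta series suffices, at the cost of a power of
$\eta$.

The denominator in Theorem~\ref{A} cannot be omitted. Indeed, $j+M$ satisfies (i)--(iii) for every
integer $M\ge0$. On the other hand, the constant term of a McKay-Thompson series with a simple pole
is at most $\dim V_1$ in absolute value, and $\dim V_1$ is bounded for $c_V=24$ by Schellekens' list
\cite{EMS}.

Our lattices have very large rank and our automorphisms are inner. We do not attach a sporadic group
to the functions \eqref{37}, and we do not address the bound on pole orders conjectured in
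\cite{JST}.

\subsection{The method of proof}

Tensor products multiply trace functions, so the difficulty is to add them. Direct sums are not
available, because a holomorphic vertex operator algebra has only one vacuum.

For Theorem~\ref{A}, we express the theta series of the lattice of a binary code as an average over
signs $\eps=\pm1$. Addition then comes from the identity
$$
\frac12\sum_{\eps=\pm1}\bigl(1+y(1+\eps)\bigr)\bigl(1+y'(1-\eps)\bigr)=1+y+y'.
$$
Each addition uses up one sign. The key step, Proposition~\ref{key}, gives a supply of functions for
which arbitrarily many signs are available. Bernstein's expansion of positive polynomials then
produces all polynomials with constant term one which are positive on a cube. This use of positive
expansions is borrowed from the simulation of biased coins by Mossel and Peres \cite{MP}. The
variables of our polynomials are the coordinates of torsion points on Edwards' model of an elliptic
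curve \cite{Ed}.

For Theorem~\ref{B}, we pass to a neighbor of $\Z^m$ in the sense of Kneser \cite{Kn}. Its theta
constant is a long sum of products of Siegel functions, and we arrange that all but a prescribed set
of terms vanish. We then show that the terms which can be prescribed generate all integral modular
functions. That step uses the Tate normal form, as in the work of Streng \cite{St}. He, and Koo and
Yoon \cite{KY}, generate rings of modular functions over $\Q$ by modular units.

\subsection{Outline of the paper}

Section~\ref{background} contains background material and the proof of necessity.
Section~\ref{signs} develops the calculus of averages over signs, and section~\ref{ring} studies the
ring to which we apply it. Theorems~\ref{A} and~\ref{B} are proved in sections~\ref{proofA}
and~\ref{proofB}, and Corollary~\ref{C} in section~\ref{groups}. Section~\ref{end} lists some open
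questions.

\section{Background material}\label{background}

\subsection{Preliminary notation}

We put $e(x)=e^{2\pi ix}$ and write $(c,d)$ for the bottom row of $\gamma\in\SL(2,\Z)$. Modular
functions are meromorphic on $\h$ and at the cusps. The symbol $\doteq$ denotes equality up to a
root of unity.

Let $\mathcal F_N$ be the field of modular functions for $\Gamma(N)$ with coefficients in
$\Q(e(1/N))$. We use its Galois theory over $\Q(j)$ as in \cite[Chapter 6]{Sh}. The conjugates of
$f\in\mathcal F_N$ are the functions $(f\circ\gamma)^\sigma$. The modular functions for
$\Gamma_1(N)$ with rational expansions at both $i\infty$ and $0$ form the field $\Q(j(z),j(Nz))$,
which is also the field of modular functions for $\Gamma_0(N)$ with rational $q$-expansion. This
justifies the sentence after Theorem~\ref{A}.

\subsection{Holomorphic vertex operator algebras}

We call $V$ holomorphic if it is simple, rational, $C_2$-cofinite and of CFT type, and is its own
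only irreducible module. We need the following results.

\begin{enumerate}
\item[(V1)] The weights of $V(g)$ are rational, the series $Z(g,h;z)$ converge on $\h$, and
$$
Z(g,h;-1/z)=\lambda(g,h)\,Z(h,g^{-1};z)
$$
for constants $\lambda(g,h)$. The same constants govern the traces with an inserted vector
\cite[Theorems 1.4 and 11.3]{DLM}.
\item[(V2)] $Z(g,h;z)$ is a modular function for a congruence subgroup \cite[Theorem 4.1]{DR}.
\item[(V3)] With the obvious lifts, $\lambda(1,h)=1$ \cite[Proposition 5.5]{EMS}.
\item[(V4)] Let $G$ be a finite abelian group of automorphisms. Then $V^G$ is rational and
$C_2$-cofinite \cite{CM}. If the lifts define a linear action of $G$ on $V(g)$, its eigenspaces are
non-zero, irreducible and pairwise inequivalent $V^G$-modules. No irreducible $V^G$-module occurs in
two different twisted modules \cite[Theorems 3.1 and 3.2]{DRX}.
\item[(V5)] If $S$ is the $S$-matrix of $V^G$, then each $S_{M,M'}/S_{V^G,M'}$ is an eigenvalue of
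an integer matrix. This is a consequence of the Verlinde formula \cite{Hu}.
\end{enumerate}

\begin{proposition}
The conditions in Theorems~\ref{A} and~\ref{B} are necessary.
\end{proposition}

\begin{proof}
The series $T_g$ has period one, so by (V2) it is modular for some $\Gamma_1(N)$. By (V3),
$T_g(-1/z)$ is the graded dimension of $V(g)$. It therefore has rational coefficients and is
positive on the imaginary axis. The coefficients of $T_g$ are character values, the first of which is
one, and each conjugate of $T_g$ is the series of a power of $g$. Thus $T_g$ satisfies (i)--(iii).
These conditions pass to quotients.

For Theorem~\ref{B}, let $G=\langle g,h\rangle$. By (V2), $Z(g,h;z)$ lies in some $\mathcal F_N$, so
all its expansions have cyclotomic coefficients. The operator $e(L_0)$ on $V(g)$ lifts $g^{\pm1}$,
whence $Z(g,h;z+1)\doteq Z(g,g^{\pm1}h;z)$. It is therefore enough to prove that $\lambda(g,h)$ is
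an algebraic integer for every pair generating $G$.

Since $e(L_0)$ commutes with $\tilde h$, the lifts can be chosen so that $G$ acts linearly on
$V(g)$. The same holds for $V(h)$. Put $M=V(g)^G$ and $M'=V(h)^G$. The trace function of $M$ is
$|G|^{-1}\sum_{k\in G}Z(g,k;z)$. After the substitution $z\mapsto-1/z$, only the term $k=h$ involves
$M'$, by (V1) and (V4). Hence $S_{M,M'}=\lambda(g,h)/|G|$. In the same way (V3) gives
$S_{V^G,M'}=1/|G|$, and we conclude by (V5).
\end{proof}

\subsection{Lattices and theta constants}

All lattices are positive definite and integral. For $\va,\vb\in\Q\Lambda$ put
$$
\theta_\Lambda[\va,\vb]=\sum_{x\in\Lambda+\va}e\bigl((\vb,x)\bigr)q^{(x,x)/2},
$$
and write $\theta$ for $\theta_\Z$. The function $\theta[\alpha,\beta]$ vanishes identically
precisely when $\alpha\equiv\beta\equiv\frac12\bmod\Z$.

If $\Lambda$ is even and unimodular, the lattice vertex operator algebra $V_\Lambda$ is holomorphic
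of central charge $\rk\Lambda$. A character $x\mapsto e((\vb,x))$ of $\Lambda$ defines an
automorphism of finite order, and the twisted modules of these automorphisms are the spaces
$V_{\Lambda+\va}$; see \cite{FLM,DM}. When $24\mid\rk\Lambda$, it follows that
$\zeta\,\theta_\Lambda[\va,\vb]/\eta^{\rk\Lambda}$ is a twisted trace function for every root of
unity $\zeta$, and that $\theta_\Lambda[0,\vb]/\eta^{\rk\Lambda}$ is a McKay-Thompson series.

We use Kneser's construction in the following form.

\begin{lemma}\label{neighbor}
Let $\Lambda$ be unimodular, and let $D\subset\Q\Lambda$ be a finitely generated subgroup with
$(D,D)\subset\Z$. Put $\bar D=D/(D\cap\Lambda)$ and $\Lambda_D=\{x\in\Lambda:(x,D)\subset\Z\}$. Then
$\Lambda'=\Lambda_D+D$ is unimodular, and
\begin{equation}\label{nb}
\theta_{\Lambda'}[\va,\vb]=\frac1{|\bar D|}\sum_{\vs,\vt\in\bar D}e\bigl(-(\va,\vt)\bigr)\,
\theta_\Lambda[\va+\vs,\vb+\vt].
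\end{equation}
\end{lemma}

\begin{proof}
The lattice $\Lambda'$ is integral. As $\Lambda_D$ is the dual of $\Lambda+D$, it has index
$|\bar D|$ in $\Lambda$. It has the same index in $\Lambda'$, because
$D\cap\Lambda\subset\Lambda_D$. Hence $\Lambda'$ is unimodular. To obtain \eqref{nb}, split
$\Lambda'$ into the cosets $\Lambda_D+\vs$, and write the indicator function of $\Lambda_D$ in
$\Lambda$ as $|\bar D|^{-1}\sum_\vt e((\vt,x))$.
\end{proof}

\section{Averages over signs}\label{signs}

Let
$$
\vartheta(u)=\vartheta(u;z)=\sum_{n\in\Z}e(nu)q^{n^2/2}.
$$
Let $\vartheta_0(u)$ and $\vartheta_1(u)$ be the parts of this sum with $n$ even and with $n$ odd,
and set
$$
r(u)=\vartheta_1(u)/\vartheta_0(u)=\bigl(e(u)+e(-u)\bigr)q^{1/2}+\cdots.
$$
Let $\K$ be the field generated by all $r(u)$ with $u\in\Q$. In this section we use only that
$r(u)=O(q^{1/2})$ and $r(u+\frac12)=-r(u)$.

\subsection{Realizable functions}

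A \emph{sign} is a variable with values $\pm1$, and $\E_\eps$ denotes the average over $\eps$.
Consider a finite product
$$
\prod_i\bigl(1+r(u_i)m_i\bigr),
$$
where $u_i\in\Q$ and each $m_i$ is a monomial, possibly $1$, in a finite set of signs. Its average
over some of the signs is a $\K$-valued function of the remaining ones, which we call
\emph{elementary}. If no signs remain, we speak of an \emph{elementary constant}. A function is
\emph{realizable} if it is an elementary function divided by an elementary constant. All values of a
realizable function are $1+O(q^{1/2})$.

\begin{lemma}\label{closure}
Realizable functions are closed under products, under averaging over a sign, under replacing signs by
monomials or negatives of monomials, and under taking reciprocals.
\end{lemma}

\begin{proof}
For products, use disjoint sets of averaged signs. Averaging is clear, and substitution follows from
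$-r(u)=r(u+\frac12)$. If $G$ is elementary on $\{\pm1\}^k$, then
$$
\frac1{G(\eps)}=\prod_{\delta\ne(1,\dots,1)}G(\delta\eps)\Big/\prod_{\delta}G(\delta),
$$
where $\delta$ runs over $\{\pm1\}^k$. This proves the last claim.
\end{proof}

We use Lemma~\ref{closure} below without comment. In particular, the realizable constants form a
group $\cS\subset\K^\times$. Put
$$
\phi_k=(1+\eps_1)\cdots(1+\eps_k).
$$
This function equals $2^k$ at $(1,\dots,1)$ and vanishes elsewhere. Define
$$
\cI=\{x\in\K:1+x\eps\text{ is realizable}\},\qquad
\cP_k=\{y\in\K:1+y\phi_k\text{ is realizable}\},\qquad \cP=\bigcap_{k\ge0}\cP_k.
$$
Averaging shows that $\cP_{k+1}\subset\cP_k$, and $1+\cP\subset\cS$. The set $\cI$ contains all
$r(u)$ and is closed under negation. It is closed under products, since
$\E_{\eps'}(1+x\eps\eps')(1+x'\eps')=1+xx'\eps$. Also $1\pm x\in\cS$ for $x\in\cI$.

\begin{lemma}\label{add}
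If $y,y'\in\cP_{k+1}$ and $x\in\cI$, then $y+y'$ and $y(1+x)$ lie in $\cP_k$. Hence $\cP$ is closed
under addition and under multiplication by $1+x$.
\end{lemma}

\begin{proof}
With a new sign $\eps$, we have
\begin{align*}
\E_\eps\bigl(1+y\phi_k(1+\eps)\bigr)\bigl(1+y'\phi_k(1-\eps)\bigr)&=1+(y+y')\phi_k,\\
\E_\eps\bigl(1+y\phi_k(1+\eps)\bigr)(1+x\eps)&=1+y(1+x)\phi_k.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{key}
If $x\in\cI$, then $x^2/(1-x^2)\in\cP$.
\end{proposition}

\begin{proof}
Put $x_0=x$ and $x_{i+1}=2x_i/(1+x_i^2)$. Then $1+x_i\eps$ is the quotient of $(1+x\eps)^{2^i}$ by
its average, so $x_i\in\cI$.

Fix $k\ge1$. Let $G=\prod_m(1+xm\eps)$, where $m$ runs over the $2^k$ square-free monomials in
$\eps_1,\dots,\eps_k$. If all $\eps_i=1$, then $G=(1+x\eps)^{2^k}$. Otherwise half of the monomials
equal $-1$, and $G$ does not depend on $\eps$. Thus
$$
G/\E_\eps G=1+x_k\delta\eps,\qquad\text{where }\delta=2^{-k}\phi_k,
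$$
and this function is realizable. Let $\delta'$ be a copy of $\delta$ in $k$ further signs. Since
$\delta\delta'$ takes only the values $0$ and $1$,
$$
\Bigl(\E_\eps(1+x_k\delta\eps)(1-x_k\delta'\eps)\Bigr)^{-1}=\frac1{1-x_k^2\delta\delta'}
=1+\frac{x_k^2}{1-x_k^2}\,\delta\delta'.
$$
As $\delta\delta'=4^{-k}\phi_{2k}$, we get $4^{-k}x_k^2/(1-x_k^2)\in\cP_{2k}$. The recursion gives
$x_{i+1}^2/(1-x_{i+1}^2)=4x_i^2/(1-x_i^2)^2$, and therefore
$$
\frac{x^2}{1-x^2}=4^{-k}\frac{x_k^2}{1-x_k^2}\prod_{i=0}^{k-1}(1-x_i^2).
$$
Each $-x_i^2$ lies in $\cI$. After $k$ applications of Lemma~\ref{add}, we find that
$x^2/(1-x^2)\in\cP_k$. Since $k$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Positive polynomials}

Let $\cW=\{y/(1+y):y\in\cP\}$. Proposition~\ref{key} says that $x^2\in\cW$ for all $x\in\cI$.

\begin{lemma}\label{W}
Let $w_1,\dots,w_n\in\cW$. A product $\prod w_i^{\alpha_i}(1-w_i)^{\beta_i}$ with non-negative
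exponents and some $\alpha_i>0$ lies in $\cP$.
\end{lemma}

\begin{proof}
We claim that $w\in\cW$ if and only if $F_w=1-w+w\phi_k$ is realizable for all $k\ge1$. If
$w=y/(1+y)$, then $F_w=(1+y\phi_k)/(1+y)$. Conversely, setting $\eps_1=-1$ gives $1-w\in\cS$, and we
divide $F_w$ by this constant.

The case $k=1$ shows that $\cW\subset\cI$. Averaging over $\eps'\in\{\pm1\}^k$, we have
$\E_{\eps'}F_w(\eps\eps')F_{w'}(\eps')=F_{ww'}(\eps)$, so $\cW$ is closed under products. By
Lemma~\ref{add}, $\cP$ is closed under multiplication by $1-w$. In particular $w=y(1-w)\in\cP$, and
the lemma follows.
\end{proof}

\begin{lemma}\label{Bernstein}
Let $w_1,\dots,w_n\in\cW$. If $G\in\Z[X_1,\dots,X_n]$ is positive on $[0,1]^n$ and $G(0)=1$, then
$G(w_1,\dots,w_n)\in\cS$.
\end{lemma}

\begin{proof}
Write $G=1+\sum X_iG_i$. For a large integer $M$, all the polynomials $H_i=G_i+MG$ are positive on
the cube, and
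$$
\Bigl(1+M\sum X_i\Bigr)G=1+\sum X_iH_i.
$$
Let $H$ be one of the $H_i$, and let $D$ be large. Multiplying each monomial by powers of
$X_l+(1-X_l)$, we obtain
$$
H=\sum_\alpha c_\alpha\prod_lX_l^{\alpha_l}(1-X_l)^{D-\alpha_l},\qquad c_\alpha\in\Z.
$$
A check on monomials gives Bernstein's estimate
$c_\alpha/\prod_l\binom D{\alpha_l}=H(\alpha/D)+O(1/D)$, uniformly in $\alpha$. So all $c_\alpha$
are positive for large $D$. By Lemmas~\ref{add} and~\ref{W}, both $\sum w_iH_i(w)$ and $M\sum w_i$
lie in $\cP$. Hence $G(w)$ is a quotient of two elements of $1+\cP$.
\end{proof}

\begin{theorem}\label{positive}
Let $x_1,\dots,x_n\in\cI$, let $R=\Z[x_1,\dots,x_n]\subset\K$, and let $\m=(x_1,\dots,x_n)$. Suppose
that $F\in1+\m$ satisfies $\varphi(F)>0$ for every ring homomorphism $\varphi:R\to\R$ with
$|\varphi(x_i)|\le1$ for all $i$. Then $F\in\cS$.
\end{theorem}

\begin{proof}
We first reduce to the case $F\in1+J$, where $J=(x_1^2,\dots,x_n^2)\supset\m^{n+1}$. Let $\mu$ be a
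monomial of positive degree in the $x_i$, or its negative. Then $\mu\in\cI$, so
$1+\mu+\mu^2=(1-\mu^3)/(1-\mu)$ lies in $\cS$. This element is positive under every $\varphi$. If
$F\in1+\m^k$, write $F\equiv1-\sum\mu_l\bmod\m^{k+1}$ with signed monomials $\mu_l$ of degree $k$.
Then $F\prod(1+\mu_l+\mu_l^2)\in1+\m^{k+1}$. The reduction is complete after $n$ such steps.

The products $\prod(1+x_l)^{\alpha_l}$ span $R$ over $\Z$. Hence $F=1+y'-y''$, where $y'$ and $y''$
are sums of terms $x_i^2\prod(1+x_l)^{\alpha_l}$. These sums are non-negative under every $\varphi$,
and they lie in $\cP$ because $x_i^2\in\cW\subset\cP$. Put $w'=y'/(1+y')$ and $w''=y''/(1+y'')$. Then
\begin{equation}\label{G0}
\frac F{(1+y')(1+y'')}=G_0(w',w''),\qquad G_0=1-2X''+X'X''.
\end{equation}

Let $H_1,\dots,H_l\in\Z[X_1,\dots,X_n,X',X'']$ generate the ideal of relations among the elements
$x_1^2,\dots,x_n^2,w',w''$ of $\cW$. These elements are $O(q^{1/2})$, so the $H_i$ vanish at the
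origin. A common zero of the $H_i$ in $[0,1]^{n+2}$ defines a homomorphism
$\Z[x_1^2,\dots,x_n^2,w',w'']\to\R$. It extends to a homomorphism $\varphi:R[w',w'']\to\C$, because
the extension of rings is integral. Since $\varphi(x_i)^2\in[0,1]$, we have
$\varphi(x_i)\in[-1,1]$. By \eqref{G0} and the hypothesis, $G_0$ is positive at this common zero.

By compactness, $G=G_0+M\sum H_i^2$ is positive on all of $[0,1]^{n+2}$ for large $M$. As $G(0)=1$,
Lemma~\ref{Bernstein} shows that \eqref{G0} lies in $\cS$. Hence so does $F$.
\end{proof}

\section{The ring generated by the functions $r(u)$}\label{ring}

Fix $N$ divisible by $12$. Let $R$ be the ring generated by the finitely many functions $r(u)$ with
$u\in\frac1N\Z$. Let $\m$ be the ideal which they generate, and let $K$ be the field of fractions of
$R$. We write $a=r(0)$, and $\oo$ for the ring of real numbers in $\Z[e(1/N)]$.

\subsection{Classical identities}

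Put
$$
A(u)=A(u;z)=\frac{\vartheta(u)}{\vartheta(u+\frac12)}=\frac{1+r(u)}{1-r(u)}.
$$
We have $A(u+z)=-A(u)$. Thus $A$ and $r$ are even elliptic functions of order two for the lattice
$\Z+2z\Z$. The zeros of $r$ are $\pm\frac14$.

Put $r^*(u)=r(u-\frac14)$, which is an odd function. Substituting $(m,n)=(k+l,k-l)$ in the sum over
$m\equiv n\bmod2$ gives
$\vartheta_0(u)\vartheta_0(v)+\vartheta_1(u)\vartheta_1(v)=\vartheta(u+v;2z)\vartheta(u-v;2z)$.
Hence
$$
\frac{1+r(u)r(v)}{1-r(u)r(v)}=A(u+v;2z)A(u-v;2z),\qquad
\frac{1+r^*(u)r^*(v)}{1-r^*(u)r^*(v)}=\frac{A(u-v;2z)}{A(u+v;2z)}.
$$
The quotient of these two expressions equals the first one evaluated at $(u+v,0)$. This is Edwards'
addition law \cite{Ed},
\begin{equation}\label{addition}
r(u)r(v)-r^*(u)r^*(v)=a\,r(u+v)\bigl(1-r(u)r(v)r^*(u)r^*(v)\bigr).
\end{equation}
For $v=-u$ it becomes
\begin{equation}\label{curve}
r(u)^2-a^2=-r^*(u)^2\bigl(1-a^2r(u)^2\bigr).
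\end{equation}

Next, let $\ell$ be an odd prime and let $r_k=r(u+k/\ell)$ for $0\le k<\ell$. Jacobi's triple product
gives $\prod_kr_k=r(\ell u;\ell z)$ and $\prod_kA(u+k/\ell)=A(\ell u;\ell z)$. Therefore
$$
\prod_k\frac{1+r_k}{1-r_k}=\frac{1+\prod r_k}{1-\prod r_k}.
$$
In terms of the elementary symmetric functions $s_i$ of the $r_k$, this reads
$s_1+s_3+\cdots=s_\ell(1+s_2+s_4+\cdots)$. Together with $r(u)+r(u+\frac12)=0$, we obtain
\begin{equation}\label{dist}
\sum_{k=0}^{\ell-1}r(u+k/\ell)\in\m^2\qquad\text{for all $u\in\tfrac1N\Z$ and all primes $\ell\mid N$.}
\end{equation}

\subsection{Integrality at $i\infty$}

\begin{proposition}\label{local}
If $F\in K$ has its expansion in $\Z+q^{1/2}\oo[[q^{1/2}]]$, then $bF\in R$ for some $b\in1+\m$.
\end{proposition}

\begin{proof}
Clearly $R/\m=\Z$. We claim that for each $k\ge1$ the coefficient of $q^{k/2}$ defines an isomorphism
$\m^k/\m^{k+1}\to\oo$.

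The additive relations among the $N$-th roots of unity are generated by the relations
$\sum_ke(u+k/\ell)=0$ for primes $\ell\mid N$. This is clear for prime powers and follows in general
by taking tensor products. By \eqref{dist}, there is thus an additive surjection
$$
\kappa:\Z[e(1/N)]\to\m/\m^2,\qquad \kappa(e(u))=r(u).
$$
It satisfies $\kappa(\bar\xi)=\kappa(\xi)$, and the coefficient of $q^{1/2}$ in $\kappa(\xi)$ is
$\xi+\bar\xi$. Let $\rho=e(1/6)$, so that $\rho+\bar\rho=1$. Every $\alpha\in\oo$ is the coefficient
of $\kappa(\rho\alpha)$. If $\xi+\bar\xi=0$, then $\xi=\rho\xi-\overline{\rho\xi}$ and so
$\kappa(\xi)=0$. This proves the claim for $k=1$.

Adding \eqref{addition} for $(u,v)$ and for $(u,-v)$ gives
$$
(2/a)\,r(u)r(v)\in r(u+v)+r(u-v)+\m^2.
$$
Hence $(2/a)\m^2\subset\m$. Let $s=r(1/6)=q^{1/2}+\cdots$. Taking $v=1/6$ and using
$\rho+\bar\rho=1$ in $\kappa$, we get $(2s/a)r(u)\in r(u)+\m^2$. Let $R'=(1+\m)^{-1}R$ and
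$\m'=\m R'$. The ideal $\m'$ lies in the Jacobson radical of $R'$, so Nakayama's lemma gives
$(2s/a)\m'=\m'$. It follows that $\m'^2\subset(a/2)\m'=s\m'$. Multiplication by $s^{k-1}$ therefore
maps $\m/\m^2$ onto $\m^k/\m^{k+1}$. Since it preserves the relevant coefficient, the claim follows
for all $k$.

Thus the $\m'$-adic completion of $R'$ is $\widehat R=\Z+q^{1/2}\oo[[q^{1/2}]]$. It is faithfully
flat over the Noetherian ring $R'$, so $b'\widehat R\cap R'=b'R'$ for all $b'\in R$
\cite[Theorems 7.5 and 8.14]{Ma}. Write $F=b''/b'$ with $b',b''\in R$. Then
$b''\in b'\widehat R\cap R'$, which means that $F\in R'$.
\end{proof}

\subsection{Real points}

The transformation law of $\vartheta$ gives
\begin{equation}\label{transf}
A(u;\gamma z)=i^{cd/2}A\bigl((cz+d)u;z\bigr)\qquad(\gamma\in\Gamma(2))
\end{equation}
and
\begin{equation}\label{Poisson}
A(u;z)=\sum_{n\in\Z}e\Bigl(-\frac{(u-n)^2}{2z}\Bigr)\Big/
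\sum_{n\in\Z}e\Bigl(-\frac{(u+\frac12-n)^2}{2z}\Bigr).
\end{equation}
Moreover, $\lambda=1-A(0)^{-4}$ is Legendre's Hauptmodul for $\Gamma(2)$.

Let $\Gamma'=\Gamma(2)\cap\Gamma_0(2N)$. For $\gamma\in\Gamma'$ and $u\in\frac1N\Z$, equation
\eqref{transf} reads $r(u;\gamma z)=r(du;z)$. Hence
\begin{equation}\label{Galois}
F(\gamma z)=F^\sigma(z)\quad\text{for $F\in K$ and $\gamma\in\Gamma'$, where }\sigma(e(1/N))=e(d/N).
\end{equation}
Since $r$ is even of order two, \eqref{transf} also shows that the subgroup of $\Gamma(2)$ fixing all
elements of $R$ is
$$
\Gamma=\{\gamma\in\Gamma':d\equiv\pm1\bmod N\}\subset\pm\Gamma_1(N).
$$
By Galois theory over $\C(\lambda)$, the ring $R$ generates over $\C$ the function field of the
compactification $Y$ of $\Gamma\backslash\h$. By \eqref{Poisson}, the expansions of $r(u;-1/z)$ are
rational. Rational Laurent series are linearly disjoint from $\C$ over $\Q$. Therefore $K\otimes\C$
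embeds in $\C(Y)$, and \emph{$K$ consists of all modular functions $F$ for $\Gamma$ such that
$F(-1/z)$ has rational coefficients.}

Let $X$ be the set of points of $Y$ at which all $r(u)$, $u\in\frac1N\Z$, take values in $[-1,1]$.
At every point of $X$, equation \eqref{curve} gives
\begin{equation}\label{bound}
|r(u)|\le|a|.
\end{equation}
We call the points of $X$ with $a=\pm1$ its \emph{ends}. They are finite in number.

\begin{proposition}\label{real}
Let $P\in X$ with $a(P)\ne0$.
\begin{enumerate}
\item[(a)] $P$ is represented by $\gamma(it)$ or by $\gamma(it)+1$, where $\gamma\in\Gamma'$ and
$0\le t<\infty$. It is an end precisely when $t=0$.
\item[(b)] If $P$ is an end, then each $r(u)(P)$ lies in $\{0,\pm1\}$, and some $1-r(u)^2$ has a
simple zero at $P$. For any other end $P'$ there is a $u$ with $r(u)(P)\,r(u)(P')=-1$.
\item[(c)] If $F\in K$ is holomorphic at $P$, then $bF\in R$ for some $b\in R$ with $b(P)\ne0$.
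\end{enumerate}
\end{proposition}

\begin{proof}
The map $z\mapsto z+1$ changes the sign of every $r(u)$, so we may assume that $a(P)>0$. Along with
(a) and (b) we prove:
\begin{itemize}
\item[$(*)$] $P$ is determined by the values $r(u)(P)$, and some $r(u)-r(u)(P)$ is a local parameter
at $P$.
\end{itemize}

Suppose first that $a(P)<1$. Then $A(0)(P)>1$ and $\lambda(P)\in(0,1)$. So $P=\gamma(it)$ with
$\gamma\in\Gamma(2)$, and $t>0$ is determined by $a(P)$. As $A(0;it)>0$, the factor $i^{cd/2}$ in
\eqref{transf} is one. By \eqref{bound},
$$
r\bigl((cit+d)/N;it\bigr)\in[-a(P),a(P)].
$$
The function $r(\,\cdot\,;it)$ is even of order two, and it takes every value in this interval on the
real line. Hence $(cit+d)/N\in\R+2it\Z$, which means that $\gamma\in\Gamma'$. The value $r(d/N;it)$
determines $\pm d$ modulo $N$, and thus $P$. Since $\lambda$ is locally injective on $\h$, the
function $a-a(P)$ is a local parameter.

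Now let $a(P)=1$. Then $\lambda(P)=1$, so $P=\gamma(0)$ with $\gamma\in\Gamma(2)$. Multiplying
$\gamma$ on the right by $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ replaces $c$ by
$c+2d$. As $d$ is odd, we may assume that $8\mid c$. For $0<\alpha<\frac12$ and real $\beta$, formula
\eqref{Poisson} gives
\begin{equation}\label{asymp}
A(\alpha+2\beta z;z)\sim e(-\beta)\,e\Bigl(\frac{1/4-\alpha}{2z}\Bigr)\qquad\text{as }z=it\to0.
\end{equation}
Suppose that a prime $\ell$ divides both $d$ and $N$. Then $\ell$ is odd and $\ell\nmid c$. For
$u=\frac14+\frac1\ell$ we have $(cz+d)u\equiv\pm\frac14+cz/\ell$ modulo $\Z+2z\Z$. By \eqref{transf}
and \eqref{asymp}, $A(u)(P)$ is a primitive $\ell$-th root of unity. This is impossible for
$P\in X$, so $(d,N)=1$. We can therefore add a multiple of $8d$ to $c$ so that $2N\mid c$. This
proves (a).

It follows from \eqref{Poisson} that $r(u)(P)=\sgn\cos(2\pi du)$, which vanishes only for
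$u\equiv\pm\frac14$. Let $I\subset\Z/N\Z$ be the interval $\{k:|k|<N/4\}$. The values at $P$
determine the set $d^{-1}I$. The only translations which move exactly one element out of this set are
those by $\pm d^{-1}$. Hence the values determine $\pm d$, and so they determine $P$. Finally,
$e(-1/(2Nz))$ is a local parameter of $Y$ at the cusp $0$, and $\Gamma'$ normalizes $\Gamma$. If
$du\equiv\frac14-\frac1N$, then \eqref{asymp} shows that $1-r(u)=2/(A(u)+1)$ has a simple zero at
$P$. This proves (b) and $(*)$.

For (c), note that a point of $Y$ with the same values $r(u)$ as $P$ lies in $X$. By $(*)$, the point
$P$ is thus the only point of the normalization of $\operatorname{Spec}(R\otimes\C)$ above its image,
and $R\otimes\C$ contains a local parameter at $P$. By Nakayama's lemma the two local rings coincide.
So $bF\in R\otimes\C$ for some $b\in R\otimes\C$ with $b(P)\ne0$. Expand $b$ in a basis of $\C$ over
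$\Q$ and use linear disjointness. An integer multiple of one of the components of $b$ then has the
required properties.
\end{proof}

\section{Quotients of McKay-Thompson series}\label{proofA}

We now prove the sufficiency in Theorem~\ref{A}. Let $f$ satisfy (i)--(iii), where we may assume that
$12\mid N$. The function $j$ is the graded dimension of $V_{E_8^3}$, and products of McKay-Thompson
series of lattices are again such series. After multiplying by a power of $j$, we may therefore
assume that $f=1+O(q)$.

\begin{proposition}\label{inS}
The function $f$ lies in $\cS$.
\end{proposition}

\begin{proof}
By (i) we have $f\in K$. Its coefficients then lie in the real subfield of $\Q(e(1/N))$, and by (ii)
they lie in $\oo$. By (iii), each $f^\sigma(it)$ is finite and non-zero for $t>0$. It is real and
tends to one as $t\to\infty$, so it is positive. By \eqref{Galois} and Proposition~\ref{real}(a),
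$f$ is finite and positive at all points of $X$ with $0<|a|<1$.

Next we remove the zeros and poles at the ends. For an end $P$, choose $u_P$ such that $1-r(u_P)^2$
has a simple zero at $P$, and put
$$
y_P=\frac{r(u_P)^2}{1-r(u_P)^2}\prod_{u\in\frac1N\Z/\Z}\bigl(1+r(u)(P)\,r(u)\bigr)^M.
$$
Proposition~\ref{key} and Lemma~\ref{add} give $y_P\in\cP$, so $1+y_P\in\cS$. By
Proposition~\ref{real}(b), $y_P$ has a simple pole at $P$, and for large $M$ it vanishes at the other
ends. By \eqref{bound} it is finite and non-negative on the rest of $X$. It is enough to show that
$$
F=f\prod_P(1+y_P)^{\ord_Pf}
$$
lies in $\cS$.

The function $F$ is finite and non-zero at the ends. It is positive there, because each end is a
limit of the points $\gamma(it)$ or $\gamma(it)+1$ of $X$. Since $F\in1+q^{1/2}\oo[[q^{1/2}]]$,
Proposition~\ref{local} gives $b_0\in1+\m$ with $b_0F\in1+\m$. At the points of $X$ with $a=0$, all
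elements of $\m$ vanish by \eqref{bound}, so $F=1$ there. Thus $F$ is finite and positive on all of
$X$.

Let $b_1,\dots,b_l$ generate the ideal $\{b\in R:bF\in R\}$. By Proposition~\ref{real}(c), they have
no common zero at a point of $X$ with $a\ne0$. Hence
$$
b=b_0^2+a^2(b_1^2+\cdots+b_l^2)
$$
is positive on $X$. So $b$ and $bF$ both lie in $1+\m$ and are positive on $X$. Every homomorphism
$\varphi:R\to\R$ with all $|\varphi(r(u))|\le1$ is a point of $\operatorname{Spec}(R\otimes\C)$, and
hence is evaluation at a point of $X$. Theorem~\ref{positive} now gives $b,bF\in\cS$, so $F\in\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
An elementary constant has the form
$$
\E\prod_{i=1}^n\bigl(1+r(u_i)m_i\bigr)=\sum_{\nu\in\mathcal C}\prod_{i=1}^nr(u_i)^{\nu_i}
=\frac{\theta_L[0,\vu]}{\prod_i\vartheta_0(u_i)}.
$$
Here $\mathcal C=\{\nu\in\{0,1\}^n:\prod m_i^{\nu_i}=1\}$ is a binary linear code, $L$ is its
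preimage in $\Z^n$, and $\vu=(u_1,\dots,u_n)$. We may append further $u_i$ by extending the code by
zeros. Proposition~\ref{inS} therefore gives $n\ge1$, a vector $\vu\in\Q^n$, and lattices $L_1,L_2$
between $2\Z^n$ and $\Z^n$ such that
\begin{equation}\label{L12}
\theta_{L_1}[0,\vu]=f\,\theta_{L_2}[0,\vu].
\end{equation}
Only integral powers of $q$ occur in $f$. Comparing these powers on both sides, we may replace $L_1$
and $L_2$ by their even sublattices, which still contain $2\Z^n$.

Let $L$ be $L_1$ or $L_2$, with dual $L^*\subset\frac12\Z^n$. Apply Lemma~\ref{neighbor} to
$$
\Lambda=(\Z^n)^{24},\qquad D=\{(v,\dots,v):v\in L^*\}.
$$
We have $(D,D)\subset6\Z$ and $\bar D=L^*/\Z^n$. The lattice
$\Lambda_D=\{(x_1,\dots,x_{24}):\sum x_l\in L\}$ is even, because $L$ is. So $\Lambda'$ is even and
unimodular of rank $24n$. Take
$$
\va=0,\qquad\vb=\bigl(\vu,0,\tfrac12\mathbf 1,\tfrac14\mathbf 1,\dots,\tfrac14\mathbf 1\bigr),
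\qquad\text{where }\mathbf 1=(1,\dots,1)\in\Z^n.
$$

Consider a term of \eqref{nb} with $\vs\ne0$. Some coordinate $s_i$ is $\frac12$ modulo $\Z$, so the
term contains the factor $\theta[\frac12,t_i]\,\theta[\frac12,t_i+\frac12]$. This vanishes, because
$t_i\in\frac12\Z$. In the terms with $\vs=0$, the product
$\vartheta(t_i)\vartheta(t_i+\frac12)\vartheta(t_i+\frac14)^{21}$ does not depend on $t_i$, and the
average of $\theta_{\Z^n}[0,\vu+\vt]$ over $\vt\in L^*/\Z^n$ is $\theta_L[0,\vu]$. Thus
$$
\theta_{\Lambda'}[0,\vb]=\theta_L[0,\vu]\cdot
\bigl(\vartheta(0)\vartheta(\tfrac12)\vartheta(\tfrac14)^{21}\bigr)^n.
$$
The last factor is non-zero and is the same for $L_1$ and $L_2$. By \eqref{L12}, $f$ is the quotient
of the two McKay-Thompson series $\theta_{\Lambda'}[0,\vb]/\eta^{24n}$.
\end{proof}

\section{Twisted trace functions}\label{proofB}

\subsection{Siegel functions}

Let
$$
\psi(u)=\sum_{x\in\Z+1/2}e\bigl(x(u+\tfrac12)\bigr)q^{x^2/2}
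$$
be the odd theta function, so that $\psi(u+1)=-\psi(u)$ and $\psi'(0)=-2\pi\eta^3$. In this section
a \emph{point} is an expression $P=\alpha z+\beta$ with $\alpha,\beta\in\Q$. Its Siegel function is
\begin{equation}\label{Siegel}
\g(P)=\theta[\tfrac12+\alpha,\tfrac12+\beta]/\eta
=q^{\alpha^2/2}e\bigl(\alpha(\beta+\tfrac12)\bigr)\psi(P)/\eta.
\end{equation}
It vanishes precisely when $P\in\Z z+\Z$. Up to a root of unity, it depends only on $\pm P$ modulo
$\Z z+\Z$. The triple product gives the distribution relations \cite[Chapter 2]{KL}
\begin{equation}\label{Sdist}
\prod_{\xi}\g(P+\xi)\doteq\g(nP),\qquad\prod_{\xi\ne0}\g(\xi)\doteq n,
\end{equation}
where $\xi$ runs over the $n$-torsion points modulo $\Z z+\Z$.

Call $P$ \emph{good} if its order has at least two distinct prime factors. By \eqref{Sdist} and
M\"obius inversion, the product of $\g$ over all points of such an order is a root of unity.

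Let $\cZ$ be the set of all functions $\zeta\,\theta_\Lambda[\va,\vb]/\eta^{\rk\Lambda}$, where
$\zeta$ is a root of unity and $\Lambda$ is unimodular but not necessarily even. It is closed under
products and contains every $\g(P)$. By the preceding paragraph, it contains $\g(P)^{-1}$ for good
$P$.

\begin{lemma}\label{even}
Every element of $\cZ$ can be written with $\Lambda$ even and of rank divisible by $24$.
\end{lemma}

\begin{proof}
The first relation in \eqref{Sdist}, for $n=2$ and $P=\frac13$, gives a product of three Siegel
functions which is a root of unity. For $n=3$ and $P=\frac12$, pairing $\xi$ with $-\xi$ gives such a
product of four. Adding the corresponding copies of $\Z^3$ and $\Z^4$ to $\Lambda$, we may assume
that $\rk\Lambda\equiv21\bmod24$.

Now add three more copies of $\Z$, with characteristics $[0,0]$, $[0,\frac12]$ and $[\frac12,0]$.
This multiplies our function by $\theta[0,0]\,\theta[0,\frac12]\,\theta[\frac12,0]/\eta^3=2$. Let $w$
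be a characteristic vector of the enlarged lattice. Its last three coordinates are odd, and
$(w,w)\equiv0\bmod8$ because the rank is divisible by $8$. Lemma~\ref{neighbor} with $D=\Z\,w/2$
gives an even unimodular lattice. Each of the three terms of \eqref{nb} with $(\vs,\vt)\ne(0,0)$
contains a factor $\theta[\frac12,\frac12]=0$ from one of the last three coordinates. In the remaining
term, $|\bar D|=2$ cancels the factor $2$.
\end{proof}

\subsection{Sums of modular units}

From now on $n=35$ and $Q=1/n$, so that $Q$, $2Q$, $3Q$ and $4Q$ are good. Let $\cU$ be the set of
finite products of functions
$$
\mu(P)=\psi(P+Q)/\psi(P)\qquad\text{with $P$ and $P+Q$ good.}
$$
Since $\mu(-P-Q)=\mu(P)^{-1}$, it is a group. We note the values $\mu(-1/70)=-1$ and $\mu(17/35)=1$.

\begin{proposition}\label{sum}
The ring $\Z[\cU]$ is contained in $\cZ$.
\end{proposition}

\begin{proof}
As $-1\in\cU$, every element of $\Z[\cU]$ has the form $1+\mu_1+\cdots+\mu_k$ with $\mu_i\in\cU$. We
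form a list of pairs $(P_\nu,J_\nu)$, $1\le\nu\le m$, each consisting of a point and a subset of
$\{1,\dots,k\}$.
\begin{enumerate}
\item For each $i$, take the pairs $(-\xi,\{i\})$, where $\xi=(sz+t)/n$ with $0\le s,t<n$ and
$\xi\ne0,Q$.
\item For each $i<l$, take $2n^2$ copies of $(-2Q,\{i,l\})$.
\item For each $i$, take further pairs $(P,\{i\})$, with $P$ and $P+Q$ good, so that
\begin{equation}\label{list}
\prod_{\nu:\,i\in J_\nu}\frac{\psi(P_\nu+Q)}{\psi(P_\nu)}=\mu_i
\qquad\text{and}\qquad m_i:=\#\{\nu:i\in J_\nu\}\equiv0\bmod2n^2.
\end{equation}
\end{enumerate}
The third step is possible for the following reason. The contribution of the pairs in (1) to the
product telescopes to $\pm1$ for each $s$, and that of the pairs in (2) lies in $\cU$. So the first
condition can be met. The second is then met by adding pairs with $P=17/35$.

Write $P_\nu=\alpha_\nu z+\beta_\nu$, and put $\va=(\frac12+\alpha_\nu)_\nu$ and
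$\vb=(\frac12+\beta_\nu)_\nu$. Let $\vd_i\in\Q^m$ have $\nu$-th coordinate $1/n$ if $i\in J_\nu$, and
$0$ otherwise. All products $(\vd_i,\vd_l)$ are integers. So Lemma~\ref{neighbor} applies to
$\Lambda=\Z^m$ and $D=\sum\Z\vd_i$, with $\bar D\cong(\Z/n\Z)^k$.

Write $\vs=\sum s_i\vd_i$ and $\vt=\sum t_i\vd_i$ with $0\le s_i,t_i<n$, and put
$\xi_i=(s_iz+t_i)/n$. After division by $\eta^m$, the term of \eqref{nb} indexed by $(\vs,\vt)$ is a
root of unity times
$$
\prod_\nu\g\Bigl(P_\nu+\sum_{i\in J_\nu}\xi_i\Bigr).
$$
Because of the pairs in (1), it vanishes unless every $\xi_i$ is $0$ or $Q$. Because of the pairs in
(2), it vanishes if two of the $\xi_i$ equal $Q$. The remaining terms have $\vs=0$ and
$\vt\in\{0,\vd_1,\dots,\vd_k\}$. By \eqref{Siegel} and \eqref{list}, the ratio of the term with
$\vt=\vd_i$ to the term with $\vt=0$ is exactly
$$
e\bigl(-(\va,\vd_i)\bigr)\prod_{\nu:\,i\in J_\nu}e(\alpha_\nu/n)\frac{\psi(P_\nu+Q)}{\psi(P_\nu)}
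=e\Bigl(-\frac{m_i}{2n}\Bigr)\mu_i=\mu_i.
$$
Therefore
$$
\theta_{\Lambda'}[\va,\vb]/\eta^m=(1+\mu_1+\cdots+\mu_k)\cdot n^{-k}\prod_\nu\g(P_\nu).
$$
By \eqref{Sdist}, the pairs in (1) contribute $(n/\g(Q))^k$ to the last product, up to a root of
unity. All other $P_\nu$ are good. Hence the reciprocal of $n^{-k}\prod\g(P_\nu)$ lies in $\cZ$, and
so does $1+\mu_1+\cdots+\mu_k$.
\end{proof}

\subsection{The Tate normal form}

Let $\mathcal O_N$ be the integral closure of $\Z[j]$ in $\mathcal F_N$. When $12\mid N$, the moduli
problem of elliptic curves with a Drinfeld basis of the $N$-torsion is represented over $\Z$ by a
regular scheme which is finite and flat over the $j$-line \cite[4.7.0, 5.1.1, 8.2.2]{KM}. Its
function field is $\mathcal F_N$, via the basis $(z/N,1/N)$ on $\C/(\Z z+\Z)$. So this scheme is
$\operatorname{Spec}\mathcal O_N$.

\begin{proposition}\label{Tate}
If $12\mid N$, then $\mathcal O_N$ is contained in the ring $B=\Z[\cU][\g(Q)^{-12}]$.
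\end{proposition}

\begin{proof}
The functions
$$
x(u)=-\frac{\psi(u+Q)\psi(u-Q)}{\psi(u)^2},\qquad
y(u)=\frac{\psi(Q)}{\psi(2Q)}\cdot\frac{\psi(u-Q)^2\psi(u+2Q)}{\psi(u)^3}
$$
are elliptic for $\Z z+\Z$. With $\omega=\psi(Q)/\psi'(0)$, we have $x\sim\omega^2u^{-2}$ and
$y\sim\omega^3u^{-3}$ at the origin, so $x$ and $y$ satisfy a Weierstrass equation. At $u=Q$ they
vanish to orders one and two. The equation therefore has the form
\begin{equation}\label{Weierstrass}
y^2+a_1xy+a_3y=x^3+a_2x^2.
\end{equation}
Comparison with the equation for $\wp$ shows that its discriminant is
$\omega^{12}(2\pi)^{12}\eta^{24}=\g(Q)^{12}$.

If $P-Q$, $P$, $P+Q$ and $P+2Q$ are good, then $x(P)$ and $y(P)$ lie in $\cU$. This applies to
$P=2Q$. It also applies to $P=z/N$ and $P=1/N$, for which all four orders are divisible by $6$.

Evaluate \eqref{Weierstrass} at $u=-2Q$, and evaluate the relation $y(u)+y(-u)=-a_1x(u)-a_3$ at $u=Q$
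and $u=2Q$. We obtain
$$
a_2=-x(2Q),\qquad a_3=-y(-Q)=\frac{\psi(2Q)}{\psi(Q)},\qquad a_1=-\frac{y(2Q)+a_3}{x(2Q)}.
$$
These lie in $\Z[\cU]$. Thus \eqref{Weierstrass} is an elliptic curve over $B$, and $z/N$ and $1/N$
define two sections of it. They form a basis of the $N$-torsion over the fraction field of $B$. Since
$B$ is a domain and being a Drinfeld basis is a closed condition \cite[\S1.6]{KM}, they form a
Drinfeld basis over $B$. The classifying homomorphism $\mathcal O_N\to B$ evaluates a function at
$(\C/(\Z z+\Z),z/N,1/N)$. In other words, it is an inclusion of rings of functions on $\h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $f$ satisfy the conditions of the theorem. Then $f\in\mathcal F_N$ for some $N$ divisible by
$12$. Its conjugates $(f\circ\gamma)^\sigma$ are holomorphic on $\h$ and have integral coefficients,
so their elementary symmetric functions lie in $\Z[j]$. Hence $f\in\mathcal O_N$. By
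Proposition~\ref{Tate}, $f$ is an element of $\Z[\cU]$ times a power of $\g(Q)^{-1}$. By
Proposition~\ref{sum}, $f\in\cZ$. Lemma~\ref{even} gives the stated formula, which exhibits $f$ as a
twisted trace function of $V_\Lambda$.
\end{proof}

\section{Moonshine groups}\label{groups}

\begin{proof}[Proof of Corollary~\ref{C}]
The group $\Gamma_0(N)^+$ has a single cusp, and $f$ has a pole there. For $\gamma\in\SL(2,\Z)$ we
therefore have $f(\gamma z)=f(\alpha z+\beta)$ with rational $\alpha>0$ and $\beta$. So integrality
at $i\infty$ implies integrality at every cusp of $\Gamma_0(N)$, and (a) follows from
Theorem~\ref{B}.

Suppose that $f$ has integer coefficients and lead coefficient one. Then $f(it)$ is real and tends to
$+\infty$ as $t\to\infty$. By the Fricke involution, the same holds as $t\to0$. Hence $f+M$ is
positive on the imaginary axis for large $M$, and Theorem~\ref{A} applies. The converse follows from
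condition (ii). This proves (b).

For the last assertion, let $f_1=\prod_{v\mid N}j(vz)$. The modular functions for $\Gamma_0(N)^+$
with rational coefficients generate its function field over $\C$, and they form a finite extension of
$\Q(f_1)$. Choose a primitive element $f_0$ which is holomorphic on $\h$. Its denominators are bounded
\cite[Theorem 3.52]{Sh}, so we may assume that it has integer coefficients. For large $k$, the
generators $f_1$ and $f_0+f_1^k$ both have lead coefficient one. After adding large integers to them,
we apply (a) and (b).
\end{proof}

\section{Concluding remarks}\label{end}

By Theorems~\ref{A} and~\ref{B}, the axioms of a holomorphic vertex operator algebra place no
restriction on the genus. The integrality found in \cite{JST} is exactly what a function needs in
order to be a trace. Any distinguished moonshine in higher genus must therefore be singled out by
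further conditions, such as a small central charge or the vanishing of $V_1$.

We leave three questions open.
\begin{enumerate}
\item What is the least central charge in which the functions \eqref{37} occur?
\item Do the theorems hold for algebras with $V_1=0$?
\item Which rational functions of $j$ are quotients of two graded dimensions? Our argument needs
non-trivial automorphisms, since reciprocals in Lemma~\ref{closure} are formed by changing signs.
\end{enumerate}

\end{document}
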